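\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bulk}{{}_{d}\lambda_{\Omega_0}}
\newcommand{\edge}{{}_{k}\lambda_{\Omega_0}}
\newcommand{\link}{{}_{d}\lambda_{k}}
\DeclareMathOperator{\supp}{supp}

\title{Generating vectors and factorisation for aperiodic lattices}
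\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bourne and Mesland that factorises the bulk $KK$-cycle of a Delone set through the cycle of an edge. The edge cycle is a restriction of the bulk cycle and generates it, so the Kasparov product can be read off from its definition. The proof applies whenever the factors exist. We show that they do not always exist, determine when they do, and give a version for all Delone sets. The same observation computes the product with a Pearson--Bellissard spectral triple.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The topological phase of an insulator can be detected at its edge. When the atoms are labelled by $\Z^d$, this is expressed by the Toeplitz extension of a crossed product~\cite{PSB}, and Bourne, Kellendonk and Rennie derived it from a factorisation of Kasparov modules~\cite{BKR}. Bourne and Mesland~\cite{BM} carried that approach over to a Delone set $\calL\subset\R^d$, with the transversal groupoid $\calG$ in place of the crossed product. Their main result~\cite[Theorems 3.5 and 3.6]{BM} is the identity
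\begin{equation}\label{eq:main}
 [\link]\hot_{C^*_r(\Upsilon,\sigma)}[\edge]=(-1)^{k(d-k)}[\bulk].
\end{equation}
Here $\bulk$ is the bulk cycle, $\edge$ is the cycle of the subgroupoid $\Upsilon$ of translations along $\R^k$, and $\link$ links the two. For $k=d-1$ this is the bulk-boundary correspondence.

The proof in~\cite{BM} applies Kucerovsky's theorem on unbounded products~\cite{Kuc}, and obtains the connection condition from a Leibniz rule for twisted convolution. The construction of the cycles rests on exact cocycles~\cite{Mes} and the equivalence theorem for reduced twisted groupoid algebras.

Our proof uses none of these. The module of $\link$ is generated by one vector $e$, and tensoring with $e$ is the inclusion of the edge module in the bulk module. The bulk operator restricts to the edge operator, so the connection condition holds at $e$ with no error term. It then holds at every vector, merely because the bulk cycle is a Kasparov module. What is left of the definition of the product is the inequality $x_{k+1}^2+\dots+x_d^2\geq0$.

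One qualification is necessary. Equation~\eqref{eq:main} is stated in~\cite{BM} for every Delone set, and in that generality it is false: for an irrationally rotated square lattice, $\link$ is not a Kasparov module and no class can take its place (Example~\ref{ex:rotated}). We prove \eqref{eq:main} in every case in which its left-hand side is defined, for real and complex algebras, all twists and all $k$, and we characterise these cases. With a thicker edge, the same proof gives a factorisation for every Delone set, which reduces to \eqref{eq:main} whenever the latter makes sense.

The method also applies to the other product computed in~\cite{BM}, that of the bulk cycle with a Pearson--Bellissard spectral triple~\cite{PB}. There the product operator turns out to be a direct sum of finite matrices, so the results of~\cite{MR,LM} on connections and sums of operators can be dispensed with.

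The closest precedent for our argument is the work of Forsyth and Rennie~\cite{FR} on actions of compact abelian Lie groups. They restrict a spectral triple to a spectral subspace that generates the Hilbert space, and deduce Kucerovsky's connection condition from the boundedness of commutators. Lemma~\ref{lem:gen} is a bounded form of that mechanism which needs no group. Thickened edges are also familiar, from Wiener--Hopf and smooth Toeplitz extensions~\cite{KR,SBS} and from Roe algebras~\cite{Kub}. For complex uniform Roe algebras, Martinian and Stoiber~\cite{MS} have recently obtained a codimension-one factorisation for curved boundaries, again by way of Kucerovsky's theorem.

\subsection*{Outline}
Section~\ref{sec:prelim} recalls the Kasparov product and Section~\ref{sec:cycles} constructs the three cycles. Equation~\eqref{eq:main} is Theorem~\ref{thm:main}. Sections~\ref{sec:all} and~\ref{sec:PB} treat arbitrary Delone sets and the Pearson--Bellissard product, and are not needed for the main theorem. We take definitions from~\cite{BM} but use none of its results.

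\section{Preliminaries on Kasparov products}\label{sec:prelim}

\subsection{Connections and generating vectors}
Algebras are separable, and are either all real or all complex. Commutators are graded, and the operator of a Kasparov module is self-adjoint. We write $\jb{t}=(1+|t|^2)^{1/2}$ and $b(t)=t/\jb{t}$. The class of an unbounded Kasparov module with operator $D$ is that of its bounded transform $b(D)$~\cite{BJ}.

Let $(E_1,F_1)$ and $(E_2,F_2)$ be Kasparov modules for $(A,B)$ and $(B,C)$. For $e\in E_1$ define $L_e:E_2\to E_1\hot_BE_2$ by $L_e\psi=e\otimes\psi$. By definition, a Kasparov $(A,C)$-module $(E_1\hot_BE_2,F)$ is their \emph{product} if
\begin{enumerate}
\item[(C)] $FL_e-(-1)^{|e|}L_eF_2$ is compact for all homogeneous $e\in E_1$;
\item[(P)] $a[F_1\hot1,F]a^*\geq0$ modulo compact operators for all $a\in A$.
\end{enumerate}
See~\cite[Appendix A]{CS}, \cite[\S2]{Kas88} or~\cite[\S18.4]{Bla}.

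\begin{lemma}\label{lem:gen}
Let $(E_1\hot_BE_2,F)$ be a Kasparov module and $\calS\subset E_1$ a set of even vectors such that $A\calS$ has dense span. If \textup{(C)} holds for $e\in\calS$, then it holds for all $e$.
\end{lemma}
\begin{proof}
For $e\in\calS$ and homogeneous $a\in A$ we have $L_{ae}=aL_e$, so
\[
 FL_{ae}-(-1)^{|a|}L_{ae}F_2=[F,a]L_e+(-1)^{|a|}a(FL_e-L_eF_2)
\]
is compact. The map $e\mapsto L_e$ is linear and contractive, and the claim follows.
\end{proof}

\subsection{Clifford algebras and orientation}\label{sec:cliff}
For a Euclidean space $V$, let $\Lambda V$ be the exterior algebra and $Cl(V)$ the Clifford algebra with $v^*=-v$ and $v^2=-|v|^2$. On $\Lambda V$, the operators $\gamma(v)=v\wedge{}+\iota(v)$ and $\rho(v)=v\wedge{}-\iota(v)$ satisfy
\[
 [\gamma(v),\gamma(w)]=2\,v\cdot w,\qquad[\gamma(v),\rho(w)]=0,
\]
and $\rho$ is a representation of $Cl(V)$ with cyclic vector $1$. If $V=V''\oplus V'$, then $Cl(V'')\hot Cl(V')=Cl(V)$, and the wedge product is a unitary $\Lambda V''\hot\Lambda V'\to\Lambda V$ that respects $\gamma$ and $\rho$.

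An ordered orthonormal basis identifies $Cl(V)$ with $Cl_{0,n}=Cl(\R^n)$, and $KK^n(A,C)$ means $KK(A\hot Cl_{0,n},C)$. The dependence on the basis is well known~\cite[\S5]{Kas80}.

\begin{lemma}\label{lem:sign}
Let $A$ be trivially graded and $(E,F)$ a Kasparov module with a unital action of $A\hot Cl_{0,n}$. Changing the Clifford generators $\rho^i$ by $g\in O(n)$ multiplies its class by $\det g$.
\end{lemma}
\begin{proof}
By homotopy invariance it suffices to treat $\rho^1\mapsto-\rho^1$. The inverse class is obtained by reversing the grading and the signs of $F$ and all the $\rho^i$~\cite[\S17.3]{Bla}. Conjugation by the odd unitary $\rho^1$ undoes each of these changes except the sign of $\rho^1$.
\end{proof}

\section{Delone sets and their $KK$-cycles}\label{sec:cycles}

Let $\calL\subset V=\R^d$ be a Delone set: open balls of radius $r$ contain at most one of its points, and balls of radius $R$ at least one. Its transversal $\Omega_0$ is the compact metrisable space of those limits of translates of $\calL$ that contain $0$. The transversal groupoid is
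\[
 \calG=\{(\omega,x)\in\Omega_0\times V:x\in\omega\},\qquad(\omega,x)(\omega-x,y)=(\omega,x+y),
\]
with source map $s(\omega,x)=\omega-x$. It is Hausdorff and \'etale, and the coordinate $x:\calG\to V$ is a proper homomorphism with kernel $\Omega_0$; see~\cite{BHZ,Kel}. Fix a continuous $2$-cocycle $\sigma$ with values in $U(1)$, or $\{\pm1\}$ in the real case, normalised by $\sigma(\xi,\xi^{-1})=1$. Then $C_c(\calG)$ is a unital $*$-algebra with
\[
 (f*g)(\xi)=\sum_{\eta\eta'=\xi}f(\eta)g(\eta')\sigma(\eta,\eta'),\qquad f^*(\xi)=\overline{f(\xi^{-1})}.
\]

Fix $0\leq k\leq d$. Write $x=x'+x''$ with $x'\in V'=\R^k\times0$ and $x''\in V''=0\times\R^{d-k}$, and let $\Upsilon\subset\calG$ be the kernel of $x''$.

\subsection{The three modules}
The bulk module $E$ is the completion of $C_c(\calG)$ in the $C(\Omega_0)$-valued inner product
\[
 (f\mid g)(\omega)=\sum_{s(\xi)=\omega}\overline{f(\xi)}g(\xi).
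\]
Its fibres are the spaces $\ell^2(s^{-1}(\omega))$. The left convolution operators $\pi(f)$ generate $A=C^*_r(\calG,\sigma)\subset\End^*(E)$. The same construction for $\Upsilon$ gives the edge module $E'$, operators $\pi'(h)$ and the algebra $B=C^*_r(\Upsilon,\sigma)\subset\End^*(E')$. The linking module $E''$ is the completion of $C_c(\calG)$ in the $B$-valued inner product $(f^**g)|_\Upsilon$, with $A$ and $B$ acting by convolution.

These definitions require $\Upsilon$ to be open. Indeed, if $\chi\in C_c(\calG)$ is supported in an open bisection containing $\xi$, then $(\chi|_\Upsilon\mid\chi|_\Upsilon)(s(\xi))=|\chi(\xi)|^21_\Upsilon(\xi)$, and this has to be continuous in $\xi$. We therefore assume that $\Upsilon$ is open whenever $E'$, $B$ or $E''$ is mentioned. Extension by zero is then an isometry $j:E'\to E$ whose adjoint is restriction. It gives the usual Stinespring picture of $E''$.

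\begin{lemma}\label{lem:model}
The map $f\mapsto\pi(f)j$ identifies $E''$ with the space $\overline{Aj}$ of operators $E'\to E$, with inner product $S_1^*S_2$ and with $A$ and $B$ acting by composition. The map
\[
 E''\otimes_BE'\to E,\qquad S\otimes\psi\mapsto S\psi,
\]
is unitary. It intertwines the actions of $A$, and the pointwise actions of the bounded continuous functions on $\calG$ that are constant on the cosets $\xi\Upsilon$.
\end{lemma}
\begin{proof}
For such a function $m$ and for $h\in C_c(\Upsilon)$, the definition of convolution gives
\[
 j^*\pi(f)j=\pi'(f|_\Upsilon),\qquad\pi(h)j=j\pi'(h),\qquad m\,\pi(f)j=\pi(mf)j.
\]
All the claims follow from these, except that the displayed map is onto. This holds because $\pi(f)j1=f$.
\end{proof}

\subsection{The three cycles}
Let $X$, $X'$ and $X''$ denote multiplication by the matrix-valued functions $\gamma(x)$, $\gamma(x')$ and $\gamma(x'')$, with the compactly supported functions as a core. The triples considered in~\cite{BM} are
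\begin{align*}
 \bulk&=\big(C_c(\calG)\hot Cl(V),\ E\hot\Lambda V,\ X\big),\\
 \edge&=\big(C_c(\Upsilon)\hot Cl(V'),\ E'\hot\Lambda V',\ X'\big),\\
 \link&=\big(C_c(\calG)\hot Cl(V''),\ E''\hot\Lambda V'',\ X''\big),
\end{align*}
where each of $V,V',V''$ has its standard ordered basis.

\begin{defn}
We call $\calL$ \emph{$k$-layered} if $\Upsilon$ is open and, for every $M$, there is a compact set $K\subset\calG$ with $\{|x''|\leq M\}\subset K\Upsilon$.
\end{defn}

For example, a product of Delone sets in $\R^k$ and $\R^{d-k}$ is $k$-layered. The second condition says that $x''$ is proper on $\calG/\Upsilon$, which is the property used in~\cite{Mes} to obtain a compact resolvent.

\begin{prop}\label{prop:cycles}
The triple $\bulk$ is an unbounded Kasparov module. The triples $\edge$ and $\link$ are both unbounded Kasparov modules if and only if $\calL$ is $k$-layered.
\end{prop}
\begin{proof}
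Suppose that $\calL$ is $k$-layered and consider $\link$. The operator $X''$ is symmetric and $X''\pm i$ map the (complexified) core onto itself, so $X''$ is self-adjoint and regular. It anticommutes with $\rho(V'')$. Since $x$ is a homomorphism, $[X'',\pi(f)]=\sum_{i>k}\pi(x_if)\hot\gamma(e_i)$ is bounded.

If $\chi\in C_c(\calG)$ is supported in a bisection, the identity $\sigma(\eta,\eta^{-1}\xi)\sigma(\eta^{-1},\xi)=1$ shows that the rank-one operator $\Theta_{\chi,\chi}:f\mapsto\chi*(\chi^**f)|_\Upsilon$ is multiplication by $\xi\mapsto\sum_{\eta\in\xi\Upsilon}|\chi(\eta)|^2$. Given $M$, cover $K$ by finitely many bisections and add such operators. This gives a function $m\geq0$ that acts compactly on $E''$ and is at least $1$ on $K\Upsilon$. Then
\[
 0\leq\jb{x''}^{-2}\leq m+\jb{M}^{-2}.
\]
Thus $\jb{x''}^{-2}$ has norm at most $\jb{M}^{-2}$ modulo compact operators for every $M$, and so is compact. The same argument applies to $\bulk$ for any $\calL$, and to $\edge$ when $\Upsilon$ is open. In these cases the subgroupoid is $\Omega_0$, and $K$ exists because $x$ is proper.

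Conversely, suppose that $\Upsilon$ is open and $\jb{x''}^{-2}$ is compact on $E''$. Choose a finite sum $\Theta=\sum\Theta_{f_i,g_i}$ with $f_i,g_i\in C_c(\calG)$ and $\|\jb{x''}^{-2}-\Theta\|<\jb{M}^{-2}$, and put $K=\bigcup\supp f_i$. For $\xi\notin K\Upsilon$, take $\chi$ supported in a bisection with $\chi(\xi)=\|\chi\|_\infty=1$. Then $\|\chi\|_{E''}=1$ and $(\Theta\chi)(\xi)=0$. As $|f(\xi)|\leq\|f\|_E\leq\|f\|_{E''}$ for all $f\in C_c(\calG)$, we get $\jb{x''(\xi)}^{-2}<\jb{M}^{-2}$, that is, $|x''(\xi)|>M$.
\end{proof}

\begin{example}\label{ex:rotated}
Let $\calL$ be $\Z^2$ rotated through an angle with irrational tangent, with $k=1$, $\sigma=1$ and complex scalars. Then $\Omega_0$ is a point, $\calG\cong\Z^2$ and $\Upsilon=\{0\}$. The strip $|x_2|\leq1$ contains infinitely many points, so $\link$ is not a Kasparov module. (The cocycle $x_2$ is injective with dense range, so it is not exact, contrary to what is asserted in~\cite{BM}.) Moreover $[\edge]\in KK^1(\C,\C)=0$, whereas the Fourier transform identifies $[\bulk]$ with the non-zero Dirac class of the $2$-torus. Hence no choice of first factor makes \eqref{eq:main} true.
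\end{example}

\section{Factorisation of the bulk cycle}\label{sec:fact}

In this section we assume only that the factors in \eqref{eq:main} exist, or equivalently that $\calL$ is $k$-layered.

\subsection{The boundary map}\label{sec:boundary}
Let $k=d-1$ and $\Pi=\chi_+(x_d)$, where $\chi_+:\R\to[0,1]$ is continuous, equal to $1$ on $[0,\infty)$ and equal to $0$ near $-\infty$. Since $2\chi_+-1-b\in C_0(\R)$, the operator $2\Pi-1$ is a compact perturbation of $b(x_d)$ on $E''$. So $a\mapsto\Pi a\Pi$ is a $*$-homomorphism modulo $\K(E'')$, and it is the Busby invariant of the semisplit extension with class $[{}_d\lambda_{d-1}]$.

This Busby invariant is injective. To see this, let operators on $E''$ act on the fibres of $E$ through Lemma~\ref{lem:model}. The modulus of the matrix entry of $a\in A$ at $(\xi\eta,\eta)$ depends only on $\xi$, since for $a=\pi(f)$ it is $|f(\xi)|$. By relative density we can fix $\xi$ and let $x_d(\eta)\to+\infty$. The entries of $\Pi a\Pi$ then eventually agree with those of $a$, while the entries of $\Theta_{f,g}=\pi(f)1_\Upsilon\pi(g)^*$ eventually vanish. So $\Pi a\Pi$ is compact only if $a=0$, and the extension is the one of~\cite{BM},
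\begin{equation}\label{eq:ext}
 0\to\K(E'')\to\Pi A\Pi+\K(E'')\to A\to0.
\end{equation}
Its ideal is Morita equivalent to $B$ through $E''$, which is full because $j^*j=1$.

\begin{thm}[cf.~\cite{BM}, Theorem 3.5]\label{thm:edge}
The boundary map of \eqref{eq:ext} satisfies
\[
 \partial[{}_{d-1}\lambda_{\Omega_0}]=[{}_d\lambda_{d-1}]\hot_B[{}_{d-1}\lambda_{\Omega_0}]=(-1)^{d-1}[\bulk].
\]
\end{thm}

The boundary map of a semisplit extension is the product with its class; see~\cite[\S7]{Kas80} or~\cite[\S19.5]{Bla} (we follow the sign convention of~\cite{BM}). This gives the first equality. The second, with its unbounded refinement, is the case $k=d-1$ of the next theorem.

\subsection{Arbitrary codimension}

\begin{thm}[cf.~\cite{BM}, Theorem 3.6]\label{thm:main}
In real or complex $KK^d(A,C(\Omega_0))$,
\[
 [\link]\hot_B[\edge]=(-1)^{k(d-k)}[\bulk].
\]
More precisely, the tensor product of the two modules is unitarily isomorphic to $E\hot\Lambda V$, and the product is represented there by the unbounded cycle $\bulk$ with its Clifford generators permuted.
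\end{thm}
\begin{proof}
The left-hand side is by definition the product over $B\hot Cl(V')$ of
\[
 (E_1,F_1)=\big(E''\hot\Lambda V''\hot Cl(V'),\ b(X'')\hot1\big),\qquad(E_2,F_2)=\big(E'\hot\Lambda V',\ b(X')\big).
\]
By Lemma~\ref{lem:model} and Section~\ref{sec:cliff}, the map
\[
 (S\otimes w\otimes c)\otimes(\psi\otimes u)\mapsto S\psi\otimes(w\wedge\rho(c)u)
\]
identifies $E_1\hot E_2$ with $E\hot\Lambda V$ as a representation of $A\hot Cl(V)$, and turns $F_1\hot1$ into multiplication by $\gamma(x'')/\jb{x''}$. Let $F=b(X)=\gamma(x)/\jb{x}$.

The vector $e=j\otimes1\otimes1$ generates $E_1$ under $A\hot Cl(V)$, and $L_e$ is the inclusion $E'\hot\Lambda V'\subset E\hot\Lambda V$. As $x=x'$ on $\Upsilon$, we have $FL_e=L_eF_2$. Lemma~\ref{lem:gen} gives (C). Condition (P) holds because
\begin{equation}\label{eq:pos}
 [F_1\hot1,F]=\frac{[\gamma(x''),\gamma(x)]}{\jb{x''}\jb{x}}=\frac{2|x''|^2}{\jb{x''}\jb{x}}\geq0.
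\end{equation}

So the product is $\bulk$ itself, with the basis of $V=V''\oplus V'$ taken in the order $e_{k+1},\dots,e_d$, $e_1,\dots,e_k$. This permutation has sign $(-1)^{k(d-k)}$, and Lemma~\ref{lem:sign} applies.
\end{proof}

If the generators $\gamma^i$ are numbered in this order, then $X=\sum_{i>k}x_i\hot\gamma^{i-k}+\sum_{i\leq k}x_i\hot\gamma^{d-k+i}$. This is exactly the unbounded representative given in~\cite{BM}.

\section{A thick edge for arbitrary Delone sets}\label{sec:all}

Now let $\calL$ be any Delone set. In place of $B$ we use the operators concentrated near $V'$,
\[
 J=\overline{\mathrm{span}}\,\{a\,\phi(x''):a\in A,\ \phi\in C_0(V'')\}\subset\End^*(E).
\]
To see that $J$ is a $C^*$-algebra, it suffices to show that $\phi(x'')\pi(f)\in J$ for $f$ supported in a bisection. Approximate $\phi(y+z)$ uniformly on $x''(\supp f)\times V''$ by sums $\sum u_i(y)\phi_i(z)$. Then $\sum\pi(u_i(x'')f)\phi_i(x'')$ approximates $\phi(x'')\pi(f)$ uniformly in the matrix entries. It does so in norm, since each row and column has at most one non-zero entry.

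Let $\mathcal J\subset J$ be the $*$-algebra generated by the $\pi(f)\phi(x'')$ with $f\in C_c(\calG)$, and put
\[
 \mu''=\big(C_c(\calG)\hot Cl(V''),\ J\hot\Lambda V'',\ X''\big),\qquad
 \mu'=\big(\mathcal J\hot Cl(V'),\ E\hot\Lambda V',\ X'\big).
\]
These are unbounded Kasparov modules over $J$ and $C(\Omega_0)$. Self-adjointness and commutators are handled as in Proposition~\ref{prop:cycles}, with core $C_c(V'')J\hot\Lambda V''$ for $\mu''$. As for the resolvents, $\jb{x''}^{-2}$ lies in $J=\K(J)$. The function $\phi(x'')\jb{x'}^{-2}$ lies in $C_0(V)$, which acts compactly on $E$ because $\jb{x}^{-2}$ does.

For $k=d-1$, the argument of Section~\ref{sec:boundary}, with $a\phi(x_d)$ and $\phi\in C_c(\R)$ in place of $\Theta_{f,g}$, shows that $[\mu'']$ is the class of an extension $0\to J\to\Pi A\Pi+J\to A\to0$.

We need one estimate. Let $Y$ and $Z$ be self-adjoint matrices with $Z^2=c^2$ for a scalar $c\geq0$. The spectrum of $|Y|$ lies within $\|Y-Z\|$ of $c$, and $\jb{c}(b(Y)-b(Z))=Y-Z+b(Y)(\jb{c}-\jb{Y})$. Hence
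\begin{equation}\label{eq:est}
 \|b(Y)-b(Z)\|\leq2\|Y-Z\|/\jb{c}.
\end{equation}

\begin{thm}
For every Delone set and every $k$,
\[
 [\mu'']\hot_J[\mu']=(-1)^{k(d-k)}[\bulk].
\]
If $\calL$ is $k$-layered, then $J\cong\K(E'')$, and the Morita equivalence $E''$ takes $[\mu'']$ and $[\mu']$ to $[\link]$ and $[\edge]$.
\end{thm}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with the unitary $J\otimes_JE\to E$ and the generating vectors $e=\phi(x'')\otimes1\otimes1$, where $\phi\in C_c(V'')$. Now $FL_e-L_eF_2$ is multiplication by $(b(\gamma(x))-b(\gamma(x')))\phi(x'')$. By \eqref{eq:est} this function is bounded by $2|x''||\phi(x'')|/\jb{x}$, so it vanishes at infinity in $V$ and acts compactly. Equation~\eqref{eq:pos} and the sign are unchanged.

Suppose that $\calL$ is $k$-layered. By Lemma~\ref{lem:model}, $\K(E'')$ acts faithfully on $E$ as the closed span of $A1_\Upsilon A$. This contains $J$ because $\phi(x'')$ is compact on $E''$. Take $K$ for $M=1$. All values of $|x''|$ in $(0,1]$ are attained on the compact set $K\setminus\Upsilon$, so $0$ is isolated in the range of $x''$. Thus $1_\Upsilon\in J$ and $J=\K(E'')$. The identification $J\otimes_JE''=E''$ takes $\mu''$ to $\link$. Finally, Lemma~\ref{lem:gen} with $F_1=0$ and generating vector $j\otimes1$ gives $[E'']\hot_B[\edge]=[\mu']$.
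\end{proof}

\section{Lattices with finite local complexity}\label{sec:PB}

The bulk module is itself generated by one vector, so Lemma~\ref{lem:gen} also applies when $\bulk$ is the first factor. In this section $\sigma=1$ and $\calL$ has finite local complexity.

\subsection{The spectral triple and its lift}
For each $n\geq0$ there are finitely many patterns $v=\omega\cap B(0;nR)$ with $\omega\in\Omega_0$. We write $|v|=n$ and let $\calV$ be the disjoint union of these finite sets. Choose $\tau_\pm(v)\in\Omega_0$ with pattern $v$. Let $C(\Omega_0)$ act on the graded space $\ell^2(\calV)\oplus\ell^2(\calV)$ by evaluation at $\tau_+(v)$ and $\tau_-(v)$, and set
\[
 D_0=\log(1+|v|)\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Locally constant functions have finite-rank commutators with $D_0$, so this is a spectral triple. It is the logarithmic version of~\cite{PB} used in~\cite{BM}, and its class is that of the quasi-homomorphism formed by the two evaluations.

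The coordinate $x$ identifies $s^{-1}(\omega)$ with the set $-\omega$. The tensor product with the bulk module is therefore
\[
 \mathcal H=\bigoplus_{v\in\calV}\big(\ell^2(-\tau_+(v))\oplus\ell^2(-\tau_-(v))\big)\otimes\Lambda V,
\]
where $f\in C_c(\calG)$ acts on $\ell^2(-\omega)$ with $(p,q)$ entry $f(\omega+p,p-q)$. Take a locally finite family of continuous functions $\chi_y\geq0$ on $V$, supported in balls of radius less than $r/2$, with $\sum\chi_y^2=1$. Put $\theta(p,q)=\sum_y\chi_y(p)\chi_y(q)$. Let $W_v$ be the symmetric off-diagonal operator with entries $\theta(p,q)$ for $p\in-\tau_+(v)$ and $q\in-\tau_-(v)$. The product operator of~\cite{BM} is
\[
 D=X+T\kappa,\qquad T=\bigoplus_v\log(1+|v|)W_v,
\]
defined on finitely supported vectors, where $\kappa$ is the grading of $\Lambda V$.

An odd self-adjoint operator $D$ with compact resolvent defines an \emph{$\varepsilon$-unbounded Fredholm module} if the elements $a$ of a dense $*$-subalgebra preserve its domain and make $[D,a]\jb{D}^{\varepsilon-1}$ and $\jb{D}^{\varepsilon-1}[D,a]$ bounded. In that case $b(D)$ defines a Kasparov module~\cite[Theorem A.6]{GM}.

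We use the set $\calA$ of $f\in C_c(\calG)$ for which there is $C$ such that $|f(\omega,z)-f(\alpha,z)|\leq Ce^{-\ell}$ whenever $z\in\omega\cap\alpha$ and $\omega,\alpha$ agree on $B(0;\ell)$. This is a $*$-algebra, since convolution and involution involve only boundedly many bounded translations. It contains the generators treated in~\cite{BM}, namely the Lipschitz functions on $\Omega_0$ and the $\chi_y(x)$. It also contains every $\phi(x)$ with $\phi\in C_c(V)$, so it is dense in $A$ by the Stone--Weierstrass theorem.

\subsection{The product}

\begin{thm}[cf.~\cite{BM}, Theorem 5.14]
The closure of $D$ defines an $\varepsilon$-unbounded Fredholm module for $A\hot Cl(V)$ for all $0<\varepsilon<1$. It represents $[\bulk]\hot_{C(\Omega_0)}[D_0]$.
\end{thm}
\begin{proof}
\emph{Blocks.} We have $0\leq\theta\leq1$ and $\theta(p,p)=1$, and $\theta(p,q)=0$ unless $|p-q|<r$. Each point of $-\tau_\pm(v)$ has at most one partner in $-\tau_\mp(v)$ at distance less than $r$. Hence $\|W_v\|\leq1$, and $D$ is a direct sum of the self-adjoint matrices
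\[
 \begin{pmatrix}\gamma(p)&t\kappa\\t\kappa&\gamma(q)\end{pmatrix},\qquad t=\log(1+|v|)\,\theta(p,q),
\]
for partners $p,q$, and of $\gamma(p)$ for unpartnered $p$. In the latter case put $q=p$ and $t=0$. In particular $D$ is essentially self-adjoint.

If $|p|<|v|R$, then $q=p$ and $t=\log(1+|v|)$. Only finitely many blocks have $|p|$ and $|v|$ below a given bound. It follows that $|p|^2+t^2\to\infty$ and $|p-q|/\jb{p}\to0$ along the blocks.

Define $\tilde X$ and $\tilde D$ from $X$ and $D$ by replacing $\gamma(q)$ with $\gamma(p)$ in every block. Then $\|D-\tilde D\|\leq r$, and on each block
\[
 \tilde X^2=|p|^2,\qquad\tilde D^2=|p|^2+t^2,\qquad[\tilde X,\tilde D]=2|p|^2.
\]
So $\tilde D$, and with it $D$, has compact resolvent. By \eqref{eq:est}, both $b(X)-b(\tilde X)$ and $b(D)-b(\tilde D)$ are compact. Since $[b(\tilde X),b(\tilde D)]\geq0$, condition (P) holds.

\emph{Commutators.} Let $f\in\calA$ be supported in $|x|\leq N$, and let $n=|v|>2N/R$. Let $Q$ be the projection onto the points of norm at most $nR/2$ in the $v$-th summand. Inside $B(0;nR)$ the operator $W_v$ exchanges the two copies of each point. So the non-zero entries of $[W_v,f]Q$ are, up to sign,
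\[
 f(\tau_+(v)+p,\,p-q)-f(\tau_-(v)+p,\,p-q),\qquad|q|\leq nR/2,\quad|p-q|\leq N.
\]
These are $O(e^{-nR/2})$, because the sets $\tau_\pm(v)+p$ agree on $B(0;nR/2-N)$. Each row and column has boundedly many of them. Also $\|[W_v,f]\|\leq2\|f\|$ for all $v$. Splitting with $Q$ and $1-Q$, we obtain for $0<\delta<1$
\[
 \|[T,f]\jb{X}^{-\delta}\|\leq C\sup_n\log(1+n)\big(e^{-nR/2}+(1+n)^{-\delta}\big)<\infty.
\]
On each block $\jb{X}\leq\jb{p}+r$ and $\jb{D}\geq\max(1,\jb{p}-r)$, so $\jb{X}^\delta\jb{D}^{-\delta}$ is bounded. As $[X,f]$ is bounded, so is $[D,f]\jb{D}^{-\delta}$ on finitely supported vectors. These form a core preserved by $f$ and $\jb{D}^{\pm\delta}$, so $f$ preserves the domain of $D$. Taking adjoints bounds $\jb{D}^{-\delta}[D,f]$. The Clifford generators anticommute with $D$, and the first claim follows with $\delta=1-\varepsilon$.

\emph{Connection.} The vector $e=1\otimes1$ generates $E\hot\Lambda V$ under $A\hot Cl(V)$. The map $L_e$ includes $\ell^2(\calV)\oplus\ell^2(\calV)$ as the $0$-forms in the blocks with $p=q=0$, where $D$ restricts to $D_0$. Thus $b(D)L_e=L_eb(D_0)$, and Lemma~\ref{lem:gen} gives (C).
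\end{proof}

\end{document}
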